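\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Orders of automorphisms of smooth hypersurfaces]{On the orders of automorphisms of smooth hypersurfaces in arbitrary characteristic}
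\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the orders of automorphisms of smooth hypersurfaces of dimension $n$ and degree $d\geq3$ over an algebraically closed field of any characteristic $p$. We determine exactly which powers of $p$ occur. In particular, $p$ itself occurs if and only if $p\leq n+2$ or $p$ divides $d(d-1)(d-2)$. For an arbitrary order $q$ we give a numerical condition that is always necessary, and that is sufficient if $d\geq 2q$ or if $p$ does not divide an explicit integer. It implies $q\leq d(d-1)^n$ in every characteristic. The condition is not sufficient in general: in characteristic $3$ the order $11$ occurs for cubic threefolds but not for cubic fourfolds. We also classify the smooth hypersurfaces with an automorphism of prime order $q>(d-1)^n$. They need not be Klein hypersurfaces, even over $\CC$.
\end{abstract}

\maketitle

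\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq0$, and fix integers $n\geq1$ and $d\geq3$. By an automorphism of a smooth hypersurface $X\subset\PP^{n+1}_k$ of degree $d$ we always mean a linear one. For $n\geq2$ these form a finite group, and if moreover $(n,d)\neq(2,4)$ then $X$ has no other automorphisms \cite{MM}. We ask which integers are orders of such automorphisms.

Over $\CC$, Gonz\'alez-Aguilera and Liendo \cite[Theorem~1.3]{GL} showed that a prime power $q$ coprime to $d(d-1)$ occurs exactly when $(1-d)^a\equiv1\bmod q$ for some $1\leq a\leq n+2$; see \cite[Theorem~5.1]{OY} for a correction of the original statement. Zheng \cite[Theorem~4.8]{Z} then determined all the orders over $\CC$. These proofs diagonalize the automorphism and use the smoothness of certain explicit forms. Both steps fail in positive characteristic. There, the results we know concern cubic surfaces \cite{DD}, plane curves in large characteristic \cite{BB}, and particular hypersurfaces \cite{LV}.

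In Sections~\ref{sec-unip} and \ref{sec-wild} we solve the problem for powers of the characteristic. For $p>0$ and $r\geq1$ put
\begin{equation}\label{eq-w}
w(p^r)=\begin{cases}
p^{r-1}+1&\text{if } p\mid d-1\text{ or }p^r\mid d,\\
3p^{r-1}&\text{if $p$ is odd and } p\mid d-2,\\
p^r&\text{otherwise.}
\end{cases}
\end{equation}
We prove that $p^r$ is the order of an automorphism of a smooth hypersurface of dimension $n$ and degree $d$ if and only if $n+2\geq w(p^r)$.

In Section~\ref{sec-general} we treat an arbitrary integer $q$. Our main result, Theorem~\ref{main}, gives a numerical condition that every order satisfies, with no hypothesis on $p$, $q$, $n$ or $d$. The condition is also sufficient if $q$ is a power of $p$, if $d\geq2q$, or if $p$ does not divide an explicit nonzero integer. The case $p=0$ is Zheng's theorem.

In Section~\ref{sec-prime} we show that the condition is not sufficient without some restriction, and that the set of orders need not even grow with $n$. This follows from an exact criterion for primes $q\neq p$, valid when $n+2$ is less than twice the order of $1-d$ modulo $q$. We do not have an exact criterion in all the cases left open by Theorem~\ref{main}.

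In Section~\ref{sec-klein} we apply these results to automorphisms of prime order $q>(d-1)^n$, and we classify the corresponding hypersurfaces in every characteristic. Over $\CC$ this corrects \cite[Theorem~3.7]{GL}, according to which only the Klein hypersurface appears.

\section{Unipotent automorphisms of smooth hypersurfaces of $\PP^{n+1}$}\label{sec-unip}

In this section we show that an automorphism of order $p^r$ has a Jordan block of size at least $w(p^r)$.

Let $F$ be a form on a $k$-vector space $V$, and let $\nabla F(x)\in V^*$ be its differential at $x$. The \emph{jet} of $F$ at $x$ is the pair $(F(x),\nabla F(x))$. We say that $F$ is \emph{smooth along} a subset of $V$ if its jet is nonzero at every nonzero point of the subset, and \emph{smooth} if it is smooth along $V$. If $p\nmid\deg F$, then by Euler's formula $F$ is smooth exactly when $\nabla F$ has no nontrivial zero. We will often use the following fact.
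\begin{itemize}
\item[(S)] If forms $f_1,\dots,f_c$ of degree $d-1$ satisfy $\sum\lambda_if_i=0$, where the $\lambda_i$ are linear forms not all zero, then their common zero set has codimension less than $c$.
\end{itemize}
Indeed, otherwise they form a regular sequence. Then each $\lambda_i$ lies in the ideal they generate, which is impossible since $d-1\geq2$.

In this section and the next we assume $p>0$. We write $m_p$ for the largest power of $p$ dividing $m$. Let $u\in\GL(V)$ be unipotent and put $\nu=u-1$. Since $u^{p^a}-1=\nu^{p^a}$, the order of $u$ is the least power of $p$ that is at least the size of every Jordan block. A form whose hypersurface is preserved by $u$ is itself invariant, because $1$ is the only eigenvalue of $u$ on forms.

The first lemma is essentially the computation by Kohls and Sezer \cite{KS} of the degree of reductivity of a cyclic $p$-group. We give a proof that also applies to derivatives.

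\begin{lemma}\label{value}
Let $f$ be a $u$-invariant form of degree $e\geq1$ and let $v\in\ker\nu\cap\nu^{m-1}V$. If $f(v)\neq0$, then $e_p\geq m$.
\end{lemma}
\begin{proof}
Write $v=\nu^{m-1}y$. Over $k[\epsilon]/(\epsilon^m)$, the vector
\begin{equation}\label{eq-eigen}
v(\epsilon)=\sum_{i=0}^{m-1}\epsilon^i\nu^{m-1-i}y
\end{equation}
satisfies $v(0)=v$ and $u\,v(\epsilon)=(1+\epsilon)v(\epsilon)$. Hence $f(v(\epsilon))=(1+\epsilon)^ef(v(\epsilon))$. As $f(v(\epsilon))$ is a unit, $(1+\epsilon)^e=1$, that is, $e_p\geq m$.
\end{proof}

\begin{lemma}\label{power}
Assume that $u$ preserves a smooth form $F$ of degree $d$, and that its largest Jordan block has size $m>d_p$. If $p\nmid(d-1)(d-2)$, or if $p=2$ and $4\mid d$, then $m$ is a power of $p$.
\end{lemma}
\begin{proof}
Put $i=1$ in the first case and $i=2$ in the second. Then $\binom{d-1}{i}$ and $d-1-i$ are prime to $p$. Take $0\neq v\in\nu^{m-1}V$. By Lemma~\ref{value} we have $F(v)=0$, so $\nabla F(v)\neq0$.

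Let $\Psi(x,y)\in V^*$ be the coefficient of $\tau^i$ in $\nabla F(x+\tau y)$. It has bidegree $(d-1-i,i)$, and
$$\Psi(ux,uy)=\Psi(x,y)\circ u^{-1},\qquad \Psi(v,v)=\tbinom{d-1}{i}\nabla F(v)\neq0.$$
Work over $R=k[\epsilon,\eta]/(\epsilon^m,\eta^m)$ and put $\psi=\Psi(v(\epsilon),v(\eta))$, with the notation of \eqref{eq-eigen}. Then $\psi\circ u^{-1}=\kappa\psi$, where $\kappa=(1+\epsilon)^{d-1-i}(1+\eta^i)$. Some coordinate of $\psi$ is a unit and $(u^{-1}-1)^m=0$, so $(\kappa-1)^m=0$.

We have $\kappa-1=\epsilon'+\eta^i$, where $\epsilon'$ is $\epsilon$ times a unit. The monomials in $\epsilon',\eta$ with both exponents less than $m$ form a basis of $R$. For $c=m_p$, the monomial $\epsilon'^{\,m-c}\eta^{ic}$ appears in $(\epsilon'+\eta^i)^m$ with the nonzero coefficient $\binom mc$. Hence $ic\geq m$. So $m/m_p$ is at most $i$ and prime to $p$, which forces $m=m_p$.
\end{proof}

The second restriction comes from the symmetry of the Hessian, and it applies to blocks that are not the largest.

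\begin{lemma}\label{parity}
Assume that $p\nmid d-1$ and that $u$ preserves a smooth form $F$ of degree $d$. If $u$ has a Jordan block of size $m>d_p$, then $m\equiv p\bmod2$.
\end{lemma}
\begin{proof}
Put $W=\ker\nu\cap\nu^{m-1}V$ and $\overline V=V/(\nu V+\ker\nu^{m-1})$. The dimension of each is the number of blocks of size at least $m$. A Jordan basis gives a linear map $\sigma\colon W\to V$ with $\nu^{m-1}\sigma=\mathrm{id}$. The induced map $W\to\overline V$ is nonzero because some block has size exactly $m$.

For $v\in W$, the Hessian $B$ of $F$ at $v$ is a $u$-invariant symmetric bilinear form, and $B(v,\cdot)=(d-1)\nabla F(v)$. The adjoint of $\nu$ is $-u^{-1}\nu$, so $\nabla F(v)$ vanishes on $\nu V+\ker\nu^{m-1}$. We obtain a map $\nabla F\colon W\to\overline V^{\,*}$ of degree $d-1$. It has no nontrivial zero, since $F$ vanishes on $W$ by Lemma~\ref{value}.

Suppose that $m\not\equiv p\bmod 2$ and put $y=\sigma(v)$. If $p$ is odd, then $m$ is even and
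$$B(v,y)=B\big(y,(-u^{-1}\nu)^{m-1}y\big)=-B(y,v),$$
so $B(v,y)=0$. If $p=2$, then $m=2a+1$ with $a\geq1$. The operator $D=u+u^{-1}=u^{-1}\nu^2$ is self-adjoint and $v=D^ay$, so
$$B(v,y)=B(uD^{a-1}y,y)+B(y,uD^{a-1}y)=0.$$
In both cases $\nabla F(v)(\sigma(v))=0$ for all $v\in W$. This is a nontrivial relation with linear coefficients among the components of $W\to\overline V^{\,*}$, contradicting (S).
\end{proof}

\begin{proposition}\label{lower}
If $u$ has order $p^r>1$ and preserves a smooth form of degree $d$, then $u$ has a Jordan block of size at least $w(p^r)$.
\end{proposition}
\begin{proof}
Put $M=p^{r-1}$. The size $m$ of the largest block satisfies $M<m\leq p^r$. So we may assume that $p\nmid d-1$ and $p^r\nmid d$, and then $m>d_p$. In the cases covered by Lemma~\ref{power} we get $m=p^r$. Two cases remain. In both we use that a block of size $m\geq p^a$ splits under $u^{p^a}$ into blocks of sizes $\lfloor m/p^a\rfloor$ and $\lceil m/p^a\rceil$, and that both sizes occur.

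If $p$ is odd and $p\mid d-2$, then $u^M$ has no block of size $2$ by Lemma~\ref{parity}. Hence $m\geq3M$. If $p=2$ and $d\equiv2\bmod4$, then $u^{m_2}$ has a block of odd size $m/m_2$. By Lemma~\ref{parity} this size is $1$, so $m=2^r$.
\end{proof}

\section{Smooth hypersurfaces admitting an automorphism of order $p^r$}\label{sec-wild}

In this section we show that Proposition~\ref{lower} is optimal for all $p$, $r$ and $d$. The \emph{rank at $x$} of a set of forms is the dimension of the span of their jets at $x$. It does not change if all the forms are multiplied by one that is nonzero at $x$. We use the following standard form of Bertini's theorem.

\begin{lemma}\label{bertini}
Let $L$ be a vector space of forms of degree $d$ and let $Y\subseteq V\setminus\{0\}$ be a locally closed cone. The general member of $L$ is smooth along $Y$ if $L$ has rank at least $\dim Y$ at each point of $Y$. The same holds if $Y\cup\{0\}$ is closed and some member of $L$ is smooth along $Y$.
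\end{lemma}
\begin{proof}
Consider the pairs $([x],F)\in\PP(Y)\times L$ for which the jet vanishes. In the first case they form a variety of dimension less than $\dim L$. In the second case their image in $L$ is a proper closed subset.
\end{proof}

Let $u$ have order $p^r>1$ and act on a space $J$ as a single Jordan block of size $m$. Put $G=\langle u\rangle$, $M=p^{r-1}$, $H=\langle u^M\rangle$, and
$$J_i=\ker\nu^i,\qquad O_i=J_i\setminus J_{i-1}\quad(1\leq i\leq m).$$
Let $\ell$ be an invariant linear form with kernel $J_{m-1}$. The cone $O_i$ has dimension $i$ and is an orbit of the centralizer of $u$. Hence the rank of the invariants of a given degree is constant on $O_i$. For $x\in O_i$ we denote by $K$ its stabilizer in $G$. The index of $K$ is the least power $p^a\geq i$. Distinct points of $Gx$ are not proportional.

For subgroups $S\subseteq T\subseteq G$ we write $\Nm^Sf=\prod_{g\in S}f\circ g$ and, if $f$ is $S$-invariant, $\Tr_S^Tf=\sum_{g\in T/S}f\circ g$. If $S\subseteq K$ and $f$ has zero jet on $Gx\setminus\{x\}$, then $\Tr_S^Gf$ and $\Tr_S^Kf$ have the same jet at $x$.

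\begin{lemma}\label{norms}
Let $x\in O_i$ and $e\geq1$.
\begin{enumerate}[(i)]
\item If $p^r\mid e$, some invariant of degree $e$ is nonzero at $x$. If moreover $K=1$, the invariants of degree $e$ have rank at least $m$ at $x$.
\item If $e\equiv1\bmod p^r$ and $e>2p^r$, the invariants of degree $e$ have rank at least $i$ at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a linear form $\lambda_0$ with no zero on $Gx$. Then $\Nm^G(\lambda_0^{e/p^r})$ is nonzero at $x$. Assume $K=1$. The linear forms $\lambda$ that vanish at $x$ and at no other point of $Gx$ span a space of dimension $m-1$. For each of them, the jet of $\Nm^G(\lambda\lambda_0^{e/p^r-1})$ is a nonzero multiple of $(0,\lambda)$.

(ii) Since $(e-1)/|K|\geq2|Gx|$, there is a product $\phi$ of $(e-1)/|K|$ linear forms that is nonzero at $x$ and has zero jet on the rest of $Gx$. Use the forms $\Tr_K^G(\lambda\Nm^K\phi)$ with $\lambda\in(J^*)^K$. Their rank is $\dim(J^*)^K=\dim J^K\geq i$.
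\end{proof}

\begin{proposition}\label{block}
If $m=w(p^r)$, there is a smooth invariant form of degree $d$ on $J$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{bertini} to the space of invariants of degree $d$. There are four cases.

\medskip\noindent\textbf{Case $p\mid d-1$.} Here $m=M+1$. Take coordinates $y_0,\dots,y_{M-1},\ell$ and extend the indices by $y_{j+M}=y_j+\ell$. The substitution $y_j\mapsto y_{j+1}$, $\ell\mapsto\ell$ has order $p^r$, so it is a single block and we may take it to be $u$. The forms
$$\xi_j=y_{j+1}-y_j,\qquad\eta_j=y_j^p-\ell^{p-1}y_j$$
depend only on $j$ modulo $M$ and are permuted cyclically. All sums below are over $\ZZ/M\ZZ$. Note that $\sum\xi_j=\ell$.

Choose $x\in O_m$ with $\xi_0(x)=1$ and $\xi_j(x)=0$ for $j\neq0$. The invariant $\sum_j\xi_j^{d-1}\xi_{j+c}$ has value $1$ at $x$ if $c=0$, and has jet $(0,\xi_c)$ if $c\neq0$. These $M$ invariants are killed by $\sum\partial/\partial y_j$, which sends the invariant $\ell^{d-p-1}\sum\xi_j\eta_j$ to $-\ell^{d-1}$. So the rank on $O_m$ is at least $M+1$.

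It remains to find an invariant that is smooth along $\{\ell=0\}$. Put $e=(d-1)/p$ and $F=\sum\xi_j\eta_j^e$. On this hyperplane $\partial F/\partial y_j=y_{j-1}^{d-1}-y_j^{d-1}$. So up to scaling we need only consider the finitely many points with $y_j^{d-1}=1$ for all $j$. If $p$ is odd, then $\partial F/\partial\ell=y_{M-1}^{d-1}=1$ at these points. If $p=2$, add to $F$ the invariant $\tau\ell\sum(\eta_{j+1}-\eta_j)\eta_j^{e-1}$ with $\tau\in k$. This does not change the $y$-derivatives on the hyperplane. The $\ell$-derivative becomes
$$1+eS+\tau S^2,\qquad\text{where } S=\sum(y_{j+1}/y_j-1).$$
For general $\tau$ it is nonzero at each of our points.

\medskip\noindent\textbf{Case $p^r\mid d$.} Again $m=M+1$. Lemma~\ref{norms}(i) deals with $O_1$ and $O_m$. Let $x\in O_i$ with $2\leq i\leq M$, so that $H\subseteq K$ and $|Gx|=p^a\leq M\leq d/p$. Choose a form $\phi$ of degree $d/p-1$ with $\phi(x)=1$ that vanishes on the rest of $Gx$. Then $\Nm^H\phi$ has zero jet on $Gx\setminus\{x\}$.

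The space $(J/J_1)^*$ is the regular representation of $G/H$. Take $\lambda_0,\lambda$ in it with $\lambda_0(x)=1$ and $\lambda(x)=0$. The jet at $x$ of
$$\Tr_H^G(\lambda\lambda_0^{p-1}\Nm^H\phi)$$
is $(0,\Tr_H^K\lambda)$. The operator $\Tr_H^K$ has rank $p^a$ on the regular representation, so these jets span a space of dimension at least $p^a-1$. Adding an invariant that is nonzero at $x$, we get rank at least $p^a\geq i$.

\medskip\noindent\textbf{Case $p\nmid d(d-1)$.} If $p\nmid d-2$, take the Fermat form in $p^r$ variables, with $u$ permuting them cyclically.

Let $p\mid d-2$, and assume first that $r=1$. Then $m=3$, and we may take $u$ to be $(\ell,y,z)\mapsto(\ell,y+\ell,z+2y+\ell)$. The quadric $Q=y^2-\ell z$ is invariant. Multiply the invariants of degree $d-2$ by $Q$ and by $\ell^2$. We have $\nabla Q\neq0=Q$ on $O_1$, $Q\neq0$ on $O_2$, and $\ell\neq0$ on $O_3$. So Lemma~\ref{norms}(i) gives rank at least $1$, $3$ and $3$ respectively, and there is a smooth invariant $F$.

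For general $r$, call this block of size three $u_0$. The form $F(x_1)+\dots+F(x_M)$ in $3M$ variables is smooth since $p\nmid d$. It is preserved by $(x_1,\dots,x_M)\mapsto(x_2,\dots,x_M,u_0x_1)$. This map has order $p^r$, and it is a single block because its fixed space is a line.

\medskip\noindent\textbf{Case $p\mid d$ and $p^r\nmid d$.} Here $J$ has coordinates $x_j$, $j\in\ZZ/p^r\ZZ$, permuted cyclically. Put $i_0=p^r/d_p$ and
$$F_0=\sum_{c\bmod i_0}\Big(\prod_{j\equiv c\bmod i_0}x_j\Big)^{d/d_p}.$$
On $J_{i_0}$ the coordinate $x_j$ depends only on $j$ modulo $i_0$, so there $\partial F_0/\partial x_j=(d/d_p)x_j^{d-1}$. Hence $\nabla F_0$ has no nontrivial zero on $J_{i_0}$. If $d=p$, the same is true on $J_{2M}$. Indeed, there the $p$ coordinates in a class modulo $M$ form an arithmetic progression, so either all of them vanish or at most one does.

We may therefore take $x\in O_i$ with $i>i_0$, and with $i>2M$ if $d=p$. Then $p|K|$ divides $d$. Put $M'=p^{a-1}<i$ and $h=u^{M'}$. The functions $c\mapsto\lambda(u^cx)$, for $\lambda\in J^*$, are exactly the functions on $\ZZ/p^a\ZZ$ killed by the $i$-th power of the difference operator. They include the functions of period $M'$ and the function $\lfloor c/M'\rfloor$. If $i\geq2M'$, they include the products of the former with the latter. So there are linear forms $\delta,y$ with
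$$\delta(h^cx)=1,\qquad y(h^cx)=c\qquad(0\leq c<p),$$
such that $\delta$ vanishes on the rest of $Gx$, and so does $y$ if $d=p$.

The form $\phi=\delta^{d/|K|-p+1}(\delta^{p-1}-y^{p-1})$ is $1$ at $x$ and $0$ on $Gx\setminus\{x\}$. Thus $\Tr_K^G\Nm^K\phi$ is an invariant of degree $d$ with value $1$ at $x$. It remains to find $i-1$ independent jets with value $0$.

The form $\psi=\delta^{d-p}(\delta^{p-1}-y^{p-1})$ is also $1$ at $x$ and $0$ on $Gx\setminus\{x\}$. Its jet vanishes at the points of $Gx$ other than the $h^cx$, because either $d-p\geq2$, or $d=p\geq3$ and $y$ vanishes there. Let $\lambda\in J^*$ satisfy $\lambda(x)=\lambda(hx)=0$. The jet of $\Tr_1^G(\lambda\psi)$ at $x$ is $(0,\Tr_1^K\Theta(\lambda))$, where
$$\Theta(\lambda)=\lambda+\sum_{c=1}^{p-1}\lambda(h^cx)\,\nabla\psi(h^cx)\circ h^c.$$
We claim that, for $\gamma\in k$,
\begin{equation}\label{eq-theta}
\Theta(\lambda)=\gamma y\ \text{ on }J^K\quad\Longrightarrow\quad\gamma=0\ \text{ and }\ \lambda=0\ \text{ on }J^K.
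\end{equation}
On the span $U$ of the points $h^cx$ we have $\delta\circ h=\delta$ and $y\circ h=y+\delta$. So the hypothesis makes $\lambda|_U$ a combination of $\delta$ and $y$. As it vanishes at $x$ and $hx$, it is zero. Hence $\Theta(\lambda)=\lambda$, and evaluation at $hx$ gives $\gamma=0$. This proves \eqref{eq-theta}.

The operator $\sum_{g\in K}g$ maps $J$ onto $J^K$, which has dimension $p^a$. So \eqref{eq-theta} gives $p^a-2$ independent jets, which is enough if $i<p^a$. If $i=p^a$, the vectors $u^cx$ with $0\leq c<p^a$ form a basis of $J^K$. Let $\xi_c\in J^*$ extend the dual basis. For $c\neq0$, the invariants $\Tr_1^G(\xi_0^{d-1}\xi_c)$ have the $p^a-1$ independent jets $(0,\Tr_1^K\xi_c)$.
\end{proof}

We can now prove the criterion for powers of the characteristic.

\begin{theorem}\label{wild}
Let $n\geq1$, $d\geq3$ and $r\geq1$. In characteristic $p>0$, the integer $p^r$ is the order of an automorphism of a smooth hypersurface of dimension $n$ and degree $d$ if and only if $n+2\geq w(p^r)$.
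\end{theorem}
\begin{proof}
An automorphism of order $p^r$ has a unipotent representative, so the condition is necessary by Proposition~\ref{lower}. For the converse we must extend Proposition~\ref{block} to $J\oplus k^c$ for $c\geq1$, where $u$ fixes the new coordinates $z_1,\dots,z_c$. If $p\nmid d$, we add $\sum z_j^d$.

Let $p\mid d$. The general invariant is smooth along $J$. The forms in $z$ alone have rank $c$ wherever $z\neq0$. So the general invariant is smooth along $k^c$, and there is a smooth form $F_1(z)$. To deal with $O_i\times(k^c\setminus\{0\})$, it suffices to find $i$ invariants on $J$ of degree at most $d$ whose differentials at $x\in O_i$ are independent. Multiplying them by powers of a nonzero coordinate $z_j$ then gives rank at least $i+c$.

Assume $d>p$. Choose a Jordan basis, and let $x^{(p)}$ be obtained by raising the coordinates of $x$ to the power $p$. Since $J\cong J^*$, there is a nondegenerate invariant bilinear form $B$ on $J$. For $0\leq j<i$, the invariants $B(x,\nu^jx^{(p)})$ have degree $p+1$. Their differentials $B(\cdot,\nu^jx^{(p)})$ are independent.

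If $d=p$ and $r=1$, then $J$ has coordinates $\ell,y$ with $y\circ u=y+\ell$, and we use $\ell$ and $y^p-\ell^{p-1}y$.

If $d=p$ and $r\geq2$, we return to the last case of the previous proof. The form $F_0+F_1$ is smooth along $J_{2M}\oplus k^c$. For $i>2M$ we have $K=1$, and the differential of $\Tr_H^G\Nm^Hy$ at $x$ is $-y$. By \eqref{eq-theta}, this and the $\Theta(\lambda)$ span a space of dimension at least $p^r-1$. All of them vanish at $x$ by Euler's formula, so $\ell$ supplies one more differential when $i=p^r$.
\end{proof}

\begin{corollary}\label{wildprime}
In characteristic $p>0$, some smooth hypersurface of dimension $n$ and degree $d$ has an automorphism of order $p$ if and only if $p\leq n+2$ or $p\mid d(d-1)(d-2)$.
\end{corollary}

Table~\ref{table} lists some values of $w$. For instance, a smooth septic in characteristic $5$ can have an automorphism of order $25$ exactly when $n\geq13$.

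\begin{table}[!ht]
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$d\backslash p^r$&4&8&3&9&5&25&7&49\\ \hline\hline
3&3&5&2&9&5&25&7&49\\
4&3&8&2&4&5&25&7&49\\
5&3&5&3&9&2&25&7&49\\
6&4&8&2&9&2&6&7&49\\
7&3&5&2&4&3&15&2&49\\
8&3&5&3&9&5&25&2&8\\
9&3&5&2&4&5&25&3&21\\ \hline
\end{tabular}\vspace{1ex}
\caption{The number $w(p^r)$ for $3\leq d\leq9$.}\label{table}
\end{table}

\section{Automorphisms of arbitrary order}\label{sec-general}

From now on $p\geq0$. We put
$$\theta=1-d,\qquad D_a=1+\theta+\dots+\theta^{a-1}=\frac{1-\theta^a}{d}.$$
For $a\geq1$ we have $0<|D_a|\leq(d-1)^{a-1}$.

Write a positive integer $q$ as $p^rq'$ with $p\nmid q'$. If $p=0$, this means $r=0$ and $q'=q$. Put $w=w(p^r)$ if $r\geq1$, and $w=0$ if $r=0$. Let $b\geq0$ be the least integer such that $q'/\gcd(q',\theta^b)$ is prime to $\theta$. If $b>0$, put
$$e=\gcd(q',\theta^b)/\gcd(q',\theta^{b-1}).$$
This is a divisor of $d-1$ greater than $1$.

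\begin{definition}\label{admissible}
The integer $q$ is \emph{admissible} in dimension $n$, degree $d$ and characteristic $p$ if there are positive integers $a_1,\dots,a_t$, with $t\geq0$, such that:
\begin{enumerate}
\item[(A1)] $w+b+\sum a_i\leq n+2$, and $q'$ divides $\theta^b\lcm(\theta^{a_1}-1,\dots,\theta^{a_t}-1)$;
\item[(A2)] if $r=0$, then either $t\geq2$, or $t=1$ and $q\mid\theta^bD_{a_1}$;
\item[(A3)] if $b>0$, then either some $a_i$ equals $1$, or $r\geq1$ and $d\in e\ZZ_{\geq0}+p^r\ZZ_{\geq0}$.
\end{enumerate}
\end{definition}

The main condition is (A1). The other two matter only in borderline cases, since otherwise one can append terms $a_i=1$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $n\geq1$ and $d\geq3$. The order of any automorphism of finite order of a smooth hypersurface of dimension $n$ and degree $d$ is admissible. Conversely, an admissible integer $q$ is such an order in each of the following cases:
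\begin{enumerate}[(i)]
\item $q$ is a power of $p$;
\item $d\geq2q$;
\item $p\nmid d\,\theta^bD_{a_1}\cdots D_{a_t}$ for some $a_1,\dots,a_t$ as in Definition~\ref{admissible}.
\end{enumerate}
\end{theorem}

For the semisimple part we follow \cite{GL,Z} in using cycles and chains of monomials $x_i^{d-1}x_j$. We need two known lemmas, whose short proofs we include. Compare the proof of \cite[Theorem~4.2]{Z} for the first, and \cite[Section~1]{LV} for the second.

\begin{lemma}\label{mult}
Let $s\in\GL(V)$ be semisimple with eigenspaces $V_\alpha$, and assume that it fixes a smooth form $F$ of degree $d$. Then $\dim V_{\alpha^\theta}\geq\dim V_\alpha$.
\end{lemma}
\begin{proof}
This is trivial if $\alpha^d=1$. Otherwise $F$ vanishes on $V_\alpha$. For $x\in V_\alpha$, the linear form $\nabla F(x)$ vanishes on every eigenspace other than $V_{\alpha^\theta}$. So $\nabla F$ gives a homogeneous map $V_\alpha\to V_{\alpha^\theta}^*$ with no nontrivial zero.
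\end{proof}

Let $\KK_a=\sum_{i\in\ZZ/a\ZZ}x_i^{d-1}x_{i+1}$ be the Klein form, so that $\KK_1=x_0^d$.

\begin{lemma}\label{klein}
\begin{enumerate}[(i)]
\item The differential of $\KK_a$ has no nontrivial zero with a vanishing coordinate. If $p\nmid dD_a$, then $\KK_a$ is smooth.
\item Let $p\nmid d(d-1)$, let $F$ be smooth of degree $d$, and let $\lambda\neq0$ be a linear form such that $F|_{\ker\lambda}$ is smooth. If $z$ is a new variable, then $F+z^{d-1}\lambda$ is smooth.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x_i\neq0=x_{i+1}$, then $\partial\KK_a/\partial x_{i+1}\neq0$. At a zero of the differential, the monomials $m_i=x_i^{d-1}x_{i+1}$ satisfy $m_{i-1}=\theta m_i$. If they are nonzero, then $\theta^a=1$ in $k$.

(ii) At a zero of the differential we have $z=0$ or $\lambda(x)=0$. In both cases the hypotheses give $x=0$, and then $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
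\textbf{Necessity.} Represent the automorphism by $g\in\GL(V)$ fixing the equation $F$, and let $g=su$ be its Jordan decomposition. Both factors fix $F$. The order of $u$ is $p^r$, and the order of $s$ is $q'$ times a divisor of $d$.

By Lemma~\ref{mult}, the map $\alpha\mapsto\alpha^\theta$ preserves the set of eigenvalues of $s$, and multiplicities are constant along its cycles. An eigenvalue is periodic exactly when its order is prime to $\theta$. By the definition of $b$, every eigenvalue becomes periodic after $b$ steps. If $b>0$, there is also a chain
$$\alpha,\ \alpha^\theta,\ \dots,\ \alpha^{\theta^{b-1}}=\beta$$
of $b$ distinct nonperiodic eigenvalues.

If $r\geq1$, then Proposition~\ref{lower} and Lemma~\ref{mult} give a cycle whose multiplicity is at least $w$. If this cycle has length one, it consists of a $d$-th root of unity, and we rescale $g$ so that it is $\{1\}$. Call this the \emph{special case}. Let $a_1,\dots,a_t$ be the lengths of all the cycles, omitting $\{1\}$ in the special case. A cycle of length $a\geq2$ and multiplicity at least $w\geq2$ contributes at least $aw\geq a+w$ to $\dim V$. Hence (A1) holds in all cases.

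If the inequality in (A1) is strict, we append $a_{t+1}=1$ and are done. So assume equality. If $r=0$ and $t=1$, then $s^{\theta^bD_{a_1}}$ is scalar, because each of its eigenvalues is the product of the elements of the unique cycle. This gives (A2).

It remains to prove (A3), so let $b>0$. By the equality, the chain contains all nonperiodic eigenvalues. Put $\gamma=\beta^\theta$, and let $\mu$ be the multiplicity along its cycle. As an eigenvalue of $s^\theta$, the number $\gamma$ has multiplicity greater than $\mu$. If $\gamma^\theta\neq\gamma$, then $\gamma^\theta$ has multiplicity exactly $\mu$ for $s^\theta$, contradicting Lemma~\ref{mult}. So $\{\gamma\}$ is a cycle. Hence some $a_i$ equals $1$, unless we are in the special case and $\gamma=1$.

In that case $\dim V_1=w$ and all other eigenspaces are lines, so $u$ is a single block on $V_1$. Moreover $\alpha$ has order $\gcd(q',\theta^b)$, so $\beta$ has order $e$. Let $v$ span the fixed line of $u$ in $V_1$, and put $\Pi=kv\oplus V_\beta$. For $x\in\Pi$, the linear form $\nabla F(x)$ is invariant under $u$ and $s^\theta$. It therefore vanishes on $\nu V_1$ and on all eigenspaces other than $V_1$ and $V_\beta$. If $F|_\Pi=0$, it also vanishes on $V_\beta$. Then $\nabla F$ is given on $\Pi$ by a single binary form, and a zero of this form is a singular point. Hence $F|_\Pi\neq0$.

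Write $F|_{V_1\oplus V_\beta}=\sum_iz^{ei}f_i$, where $z$ is the coordinate on $V_\beta$ and $f_i$ is a $u$-invariant form on $V_1$ of degree $d-ei$. Some $f_i(v)$ is nonzero, so $p^r\mid d-ei$ by Lemma~\ref{value}. This proves (A3).

\medskip\noindent\textbf{Sufficiency.} Case (i) is Theorem~\ref{wild}, so let $q'\geq2$. Appending terms $a_i=1$, we may assume equality in (A1).

Take the forms $\KK_{a_1},\dots,\KK_{a_t}$ in disjoint variables and, if $r\geq1$, one more form $\KK_1=z_*^d$. If $b>0$, take also the chain
$$z_1^{d-1}z_2+\dots+z_b^{d-1}z_{b+1}.$$
Here $z_1,\dots,z_b$ are new variables. The variable $z_{b+1}$ is that of some $\KK_{a_i}$ with $a_i=1$ if there is one, and is $z_*$ otherwise. Let $P$ be the sum of all these forms. Renaming the other variables, we have $P=\sum_jz_j^{d-1}z_{\pi(j)}$, where $\pi$ is injective outside its fixed points.

The diagonal maps fixing $P$ form a product with one factor for each Klein summand. The factor of $\KK_a$ is the group of $|\theta^a-1|$-th roots of unity in $k$. For the summand carrying the chain it is instead the group of $|d\theta^b|$-th roots of unity.

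This product contains an element $s$ of projective order $q'$. With only one factor this follows from (A1) and (A2), since the scalars in it are the $d$-th roots of unity. With several factors, each prime power dividing $q'$ is the order of an element of one factor. Such an element has the eigenvalue $1$, so its projective order is the same, and we multiply these elements over the primes dividing $q'$.

If $r=0$, let $V$ be the space with coordinates $z_j$ and put $g=s$. If $r\geq1$, rescale $s$ so that it fixes $z_*$. Let $Z$ be the space with the other coordinates and let $J$ be the block of Proposition~\ref{block}. Put $V=J\oplus Z$ and $g=u\oplus s|_Z$, and identify $z_*$ with $\ell$. In both cases $\dim V=n+2$ and $g$ has projective order $q$. We must find a smooth $g$-invariant form.

\medskip\noindent\textbf{Case (ii).} For a nonempty set $I$ of indices, let $T_I$ be the torus where exactly the $z_j$ with $j\in I$ are nonzero. We first show that the $s$-invariant monomials of degree $d$ have rank at least $|I|$ on $T_I$.

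If no monomial of $P$ is supported in $I$, the indices $\pi(j)$ for $j\in I$ are distinct and lie outside $I$. Then the monomials $z_j^{d-1}z_{\pi(j)}$ suffice. Otherwise take a monomial of $P$ supported in $I$, and fix $j_0\in I$. The ratios of the eigenvalues of $s$ are $q'$-th roots of unity, and any sequence of $q'$ such roots has a nonempty subsequence with product $1$. So we can repeatedly replace factors of our monomial by $z_{j_0}$, preserving invariance, until fewer than $q'$ other factors remain. As $d\geq2q'$, the resulting monomial $\mu$ is divisible by $z_{j_0}^{q'}$. The monomials $\mu\,(z_j/z_{j_0})^{q'}$, for $j\in I$, have independent jets because $p\nmid q'$.

By Lemma~\ref{bertini} this settles the case $r=0$. For $r\geq1$ it shows that the general invariant is smooth along $Z$, and Proposition~\ref{block} shows that it is smooth along $J$. It remains to find rank $i+|I|$ at a point $(x,z)\in O_i\times T_I$.

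Choose $1\leq c_0,c_1\leq p^r$ with $d-q'c_0\equiv0$ and $d-q'c_1\equiv1$ modulo $p^r$. Both differences are at least $d-q\geq2p^r$. Lemma~\ref{norms} gives an invariant $f_0$ on $J$ of degree $d-q'c_0$ with $f_0(x)\neq0$. It also gives invariants $f_1,\dots,f_i$ of degree $d-q'c_1$ with independent jets at $x$. Consider
$$z_{j_0}^{q'c_1}f_1,\ \dots,\ z_{j_0}^{q'c_1}f_i,\qquad z_{j_0}^{q'c_0}f_0,\qquad z_{j_0}^{q'(c_0-1)}z_j^{q'}f_0\quad(j\in I,\ j\neq j_0).$$
For the first $i$ forms, the derivative in the direction $(x,0)$ equals the value. For the next one it does not. Each remaining form is the only one with a nonzero $z_j$-derivative. So all these jets are independent.

\medskip\noindent\textbf{Case (iii).} Since $p\nmid d$, a sum of smooth forms in disjoint variables is smooth. If $r=0$, then $P$ is smooth by repeated use of Lemma~\ref{klein}. Let $r\geq1$, and let $F$ be a smooth invariant on $J$. Unless the chain ends at $z_*$, the form $F+P-z_*^d$ works for the same reason.

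Suppose that the chain ends at $z_*$. Then $p\nmid d(d-1)$, and $d=ei+p^rc$ with $i,c\geq0$ by (A3). Here $p\nmid ei$, and $c\geq1$ because $e\nmid d$. The map $s$ multiplies $z=z_b$ by an $e$-th root of unity. It suffices to show that the general $g$-invariant form on $J\oplus k$, with last coordinate $z$, is smooth. Indeed, its restriction to $J$ is smooth too, so Lemma~\ref{klein} lets us add the rest of the chain and the forms $\KK_{a_j}$.

Along $\{z=0\}$ we use $F$. On $\{\ell z\neq0\}$, the products of $\ell^{d-p^r}$ with the invariants of degree $p^r$ on $J$ have rank $w$ by Lemma~\ref{norms}(i). The form $z^{d-1}\ell$ raises the rank to $w+1$. Along $\{\ell=0\}$ we use
$$F'=F+z^{ei}(\Nm^G\lambda)^c+z^{d-1}\ell,\qquad\lambda\in J^*\text{ general}.$$
The map $\nabla F\colon\PP(J)\to\PP(J^*)$ is a finite morphism, so the scheme $\{F=\ell=0\}$ has finitely many singular points. By Bertini's theorem for hyperplane sections, $\nabla F(x)$, $\ell$ and $\lambda$ are independent at every $x\neq0$ where $F$, $\ell$ and $\lambda$ vanish.

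Let $(x,z)$ be a singular point of $F'$ with $\ell(x)=0$. The $x$-derivatives show that $z\neq0$ and $x\neq0$. The $z$-derivative gives $(\Nm^G\lambda)(x)=0$, and hence $F(x)=0$. After translating by $G$ we may assume $\lambda(x)=0$. Then the $x$-derivatives express $\nabla F(x)$ as a combination of $\lambda$ and $\ell$, a contradiction.
\end{proof}

Since admissibility is always necessary, we obtain a bound that does not depend on the characteristic.

\begin{corollary}\label{bound}
In every characteristic, an automorphism of finite order $q$ of a smooth hypersurface of dimension $n$ and degree $d$ satisfies $q\leq d(d-1)^n$. The bound is attained if $p\nmid d(d-1)$.
\end{corollary}
\begin{proof}
The least common multiple in (A1) divides $d\prod D_{a_i}$. If $r=0$, then (A2) gives $q\leq d(d-1)^{n}$ or $q\leq(d-1)^{n+1}$. If $r\geq1$ and $p^r\mid d$, then $q$ divides $d\theta^b\prod D_{a_i}$, and we use $w\geq2$.

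In the remaining case $p^r\leq(d-1)^{w-1}$, since by \eqref{eq-w} either $w=p^r$, or $p\leq d-1$ and $r\leq w-1$. Also $q'\leq d(d-1)^{n+1-w}$, whether or not $t=0$. This proves the bound. For the last claim, apply Theorem~\ref{main}(iii) with $b=n$ and $a_1=a_2=1$.
\end{proof}

\section{Automorphisms of prime order different from the characteristic}\label{sec-prime}

In this section we show that admissibility is not always sufficient. Let $q\neq p$ be a prime not dividing $d(d-1)$, and let $a\geq2$ be the order of $\theta$ modulo $q$. Then $q$ is admissible exactly when $n+2\geq a$.

For $\alpha=(\alpha_0,\dots,\alpha_{a-1})\in\ZZ_{\geq0}^a$ put $|\alpha|=\sum\alpha_i$ and $A(\alpha)=\sum\alpha_i\theta^i$. We call $\alpha$ a \emph{relation} if $q\mid A(\alpha)$. Consider the following conditions.
\begin{enumerate}
\item[(R1)] Some relation satisfies $|\alpha|=d$ and $pd\nmid A(\alpha)$.
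\item[(R2)] Some relation satisfies $|\alpha|=d-1$.
\item[(R3)] Some relation satisfies $|\alpha|\leq d$ and $p\nmid A(\alpha)$.
\end{enumerate}

\begin{proposition}\label{tame}
If $n+2=a$, then $q$ is the order of an automorphism of a smooth hypersurface of dimension $n$ and degree $d$ if and only if \textup{(R1)} holds. If $a<n+2<2a$, then $q$ is such an order if and only if \textup{(R3)} holds together with \textup{(R1)} or \textup{(R2)}.
\end{proposition}
\begin{proof}
As $q\nmid d$, an automorphism of order $q$ has a representative of order $q$ fixing the equation. By Lemma~\ref{mult} and the inequality $n+2<2a$, we may write it as
\begin{equation}\label{eq-sign}
\diag(\zeta,\zeta^\theta,\dots,\zeta^{\theta^{a-1}},1,\dots,1)
\end{equation}
in coordinates $x_0,\dots,x_{a-1},z_1,\dots,z_c$, where $\zeta$ has order $q$. A monomial $x^\alpha z^\beta$ is invariant exactly when $\alpha$ is a relation.

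Let $\kappa_i$ be the exponent vector of $x_i^{d-1}x_{i+1}$. Then $A(\kappa_i)=0$ for $i<a-1$, and $A(\kappa_{a-1})=dD_a$. With $D_0=0$ we also have
\begin{equation}\label{eq-A}
A(\alpha)/d=1-\sum D_i\alpha_i\qquad\text{if }|\alpha|=d.
\end{equation}

We first prove sufficiency, using Lemma~\ref{bertini}. By Lemma~\ref{klein}, the sum of $\KK_a$ and a smooth form in $z$ is smooth along $\{\prod x_i=0\}$. Outside this set we may identify the jet of $x^\alpha$ in the variables $x$ with $(1,\alpha)\in k^{a+1}$, up to nonzero factors. The vectors $\kappa_0,\dots,\kappa_{a-2}$ are independent over $k$.

Where $z=0$ we need rank $a$, so one more jet. Under (R1) it is given by $x^\alpha$, in view of \eqref{eq-A}. Under (R2), when $c\geq1$, it is given by $x^\alpha z_1$. Where $z\neq0$, condition (R3) gives $a$ invariants with independent $x$-derivatives. The forms in $z$ alone then raise the rank to $a+c$.

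For necessity, let $F$ be invariant and put $f=F|_{z=0}$. If (R1) fails, then
$$\sum\theta^ix_i\,\partial f/\partial x_i=0,\qquad f=\sum D_ix_i\,\partial f/\partial x_i.$$
By (S), the partial derivatives of $f$ have a nontrivial common zero, and $f$ vanishes there. This is a singular point of $F$ if $c=0$ or if (R2) fails.

Finally, let $c\geq1$ and assume that (R3) fails. Then $\sum\theta^ix_i\,\partial F/\partial x_i=0$. If $p\nmid d$, then $F$ is singular by (S). If $p\mid d$, then $\theta=1$ in $k$, so Euler's formula also gives $\sum z_j\,\partial F/\partial z_j=0$. Apply (S) to both sets of derivatives. It shows that the cone $\{\nabla F=0\}$ has dimension at least $2$, so it meets $\{F=0\}$ outside the origin.
\end{proof}

\begin{example}\label{cubic}
Let $p=d=3$ and $q=11$, so that $a=5$ and $D_5=11$. Condition (R1) holds with $\alpha=\kappa_4$. There is no relation with $|\alpha|\in\{1,2\}$, since $-1$ is not a power of $-2$ modulo $11$. As $A(\alpha)\equiv|\alpha|\bmod3$, condition (R3) fails. So in characteristic $3$ some smooth cubic threefold has an automorphism of order $11$, but no smooth cubic of dimension $4$, $5$, $6$ or $7$ has one.
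\end{example}

\section{An application to automorphisms of prime order $q>(d-1)^n$}\label{sec-klein}

In this section $n\geq2$ and $N=n+2$. Let $q>(d-1)^n$ be a prime. If $q\mid D_N$, put $h=|D_N|/q$, and write $[m]$ for the residue of $m$ modulo $h$ in $\{0,\dots,h-1\}$. Define
$$\JJ=\Big\{c\in\{1,\dots,h-1\}\ :\ \sum_{i=0}^{N-1}[c\,\theta^i]=h\Big\}.$$
In the terminology of \cite{IR}, these are the junior elements of the group $\frac1h(1,\theta,\dots,\theta^{N-1})$. For $c\in\JJ$ put $c_i=[c\,\theta^{N-1-i}]$, with indices modulo $N$, and
$$m_c=\prod_{i=0}^{N-1}x_i^{((d-1)c_i+c_{i-1})/h}.$$
Since $\theta^N\equiv1\bmod h$, this is a monomial of degree $d$ with all exponents positive.

\begin{theorem}\label{large}
A prime $q>(d-1)^n$ is the order of an automorphism of a smooth hypersurface of dimension $n$ and degree $d$ if and only if $q\neq p$, $q\mid D_N$, and some element of $\JJ\cup\{h\}$ is not divisible by $p$. In that case $N$ is $4$ or a prime. Up to projective equivalence, the hypersurfaces with such an automorphism are the smooth members of the family
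$$\KK_N+\sum_{c\in\JJ}\tau_cm_c=0,\qquad\tau_c\in k,$$
and each equivalence class occurs finitely many times. In particular, the Klein hypersurface is the only one exactly when $\JJ$ is empty.
\end{theorem}
\begin{proof}
We have $q>\max(d,N)$, so Corollary~\ref{wildprime} excludes $q=p$. For $1\leq a<N$ we have $|D_a|<q$. Hence $q\neq p$ is admissible exactly when $q\mid D_N$. Assume this. Then $\theta$ has order $N$ modulo $q$, and $h\leq d-2$. If $N$ had a divisor $a$ with $3\leq a<N$, then $D_a$ would divide $h$, although $|D_a|>d-1$. So $N$ is $4$ or a prime.

We now list the relations $\alpha$ with $|\alpha|=d$. Write $h\alpha=\sum c_i\kappa_i$ with $c_i\in\QQ$. Then
$$h\alpha_i=(d-1)c_i+c_{i-1},\qquad\sum c_i=h,\qquad A(\alpha)/d=\pm q\,c_{N-1}.$$
So $\alpha$ is a relation exactly when $c_{N-1}\in\ZZ$. In that case all the $c_i$ are integers and $c_{i-1}\equiv\theta c_i\bmod h$.

We claim that the $c_i$ are nonnegative. Suppose that the smallest one is $c_i=-\gamma\leq-1$. Then $c_{i-1}\geq(d-1)\gamma$. Since $x_{i-1}^d$ is not invariant, $\alpha_{i-1}\leq d-1$. Therefore
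$$c_{i-2}=h\alpha_{i-1}-(d-1)c_{i-1}\leq(d-2)(d-1)-(d-1)^2\gamma\leq-(d-1)\gamma<c_i,$$
a contradiction.

If one $c_i$ is divisible by $h$, then all are, and $\alpha$ is one of the $\kappa_i$. Otherwise $c=c_{N-1}$ belongs to $\JJ$ and $x^\alpha=m_c$. Thus the monomials of degree $d$ invariant under \eqref{eq-sign} are those of $\KK_N$ and the $m_c$. Condition (R1) says that some element of $\JJ\cup\{h\}$ is not divisible by $p$. So the criterion follows from Proposition~\ref{tame}.

Smoothness at the coordinate points forces every monomial of $\KK_N$ to occur. Rescaling the coordinates makes their coefficients equal to $1$. Finally, a presentation of $X$ as a member of the family determines the automorphism \eqref{eq-sign} of $X$, and $X$ has finitely many automorphisms. This automorphism has distinct eigenvalues, so it determines the coordinates up to order and scaling. Only finitely many scalings preserve $\KK_N$.
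\end{proof}

\begin{example}
Let $(n,d)=(3,10)$. Then $D_5=5905=5\cdot1181$, and $q=1181>9^3$ is prime. Here $h=5$, $\theta\equiv1\bmod5$ and $\JJ=\{1\}$. The smooth members of
$$\KK_5+\tau(x_0x_1x_2x_3x_4)^2=0$$
give infinitely many nonisomorphic complex threefolds with an automorphism of order $1181$.
\end{example}

\begin{remark}
Let $\Phi_N$ be the $N$-th cyclotomic polynomial. The example contradicts \cite[Lemma~3.2 and Theorem~3.7]{GL}, where $q>(d-1)^n$ is said to force $q=\Phi_N(1-d)$ and $X$ to be the Klein hypersurface. The argument there overlooks that a proper divisor of $\Phi_N(1-d)$ can exceed $(d-1)^n$. The uniqueness statement of \cite{GL} does hold when $q=\Phi_N(1-d)$. In that case either $h=1$, or $N=4$ and $\theta\equiv-1\bmod h$, so $\JJ$ is empty.
\end{remark}

\begin{example}
Let $(n,d)=(3,14)$. Then $D_5=26521=11\cdot2411$, and $q=2411>13^3$ is prime. The sums defining $\JJ$ are $22$ and $33$, so $\JJ$ is empty. Hence the order $2411$ occurs in every characteristic except $11$ and $2411$, and only on the Klein threefold. In particular, admissibility can fail to be sufficient even when $p>n+2$ and $p\nmid d(d-1)(d-2)$.
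\end{example}

\end{document}
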